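\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Near-infrared photon spectroscopy with optimal uncertainty using transition edge sensors of unknown response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a method to measure the wavelength of near-infrared photons with a transition edge sensor, using neither dispersive elements nor a calibration curve. Calibration against fixed laser lines leaves an interpolation error that no amount of data removes. We replace it by a cascade of null comparisons between $n$-photon pulses, which needs three reference lines and an uncalibrated tunable source. For any smooth increasing response with energy resolution $\sigma$, $N$ pulses give the photon energy with an uncertainty of at most $2\sigma/[(n-1)\sqrt N]$ to leading order. For Gaussian noise and constant resolution we prove that no adaptive measurement has a smaller worst-case constant. The $N^{-1/2}$ scaling persists for unknown photon statistics and, with enough photons per pulse, for a single reference line. The results are theoretical.
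\end{abstract}

\maketitle

\section{Introduction}
A detector that resolves the energy of each photon is a spectrometer by itself, which is attractive wherever light is scarce. F\"ortsch \textit{et al.}~\cite{Foertsch} used transition edge sensors (TESs) in this way to follow the tuning of photon pairs from a whispering gallery mode resonator. They reached an uncertainty of 2\,nm and noted that more counts would lower it. More counts, however, only locate a peak better on the axis of pulse areas. That axis is converted to energy with a curve which is measured at the photon-number peaks of a laser and interpolated in between.

In this paper we remove the interpolation. The TES is only used to decide when two light pulses carry the same energy, and a chain of such decisions expresses the unknown photon energy through known reference energies. We bound the uncertainty of this method for an unknown response and show that the bound is optimal. To our knowledge, the sharp uncertainty limit of a calorimetric spectrometer with unknown response has not been determined before.

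The resolution of optical TESs \cite{Cabrera} has recently improved to a full width of 67\,meV \cite{Hattori} and then 34\,meV \cite{Swordy} at 0.8\,eV. Their energy scales are still anchored to fixed lines and their multiples \cite{Swordy,Meyer}. The same holds at higher energies, where calibrations use optical photon-number peaks \cite{Jaeckel}, polynomials \cite{Rodrigues}, or splines with Gaussian-process error bars \cite{Fowler}. Interpolation can be the leading systematic error there \cite{Pappas}. We show below that every scheme with finitely many fixed lines and bounded photon number has an error floor unless the shape of the response is assumed. A tunable laser with a wavemeter avoids the floor, but brings back the kind of instrument that the TES was meant to replace.

Several ingredients of our method are old. That comparison and addition determine a scale is the basis of extensive measurement \cite{Krantz}, and radiometers are linearized by adding unknown fluxes \cite{Coslovi,Pintar}. The closest optical precedent is the frequency interval divider of Telle, Meschede and H\"ansch \cite{Telle}, which locks a second harmonic to a sum frequency. Our two-photon step is its incoherent counterpart, with the sum formed by absorption. The cascade has the form of an analog-to-digital converter with redundant digits \cite{Daubechies}, and its geometric error sum is familiar from Hyers' theorem on approximately additive functions \cite{Hyers}. Certifying a design by a least favorable perturbation goes back to Elfving \cite{Elfving}. What we add is the calorimetric scheme, its error analysis when both the response and the tuning curve are unknown, and the matching lower bound.

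The resulting uncertainty is $2\sigma/[(n-1)\sqrt N]$ to leading order, with no floor. For two-photon pulses, a resolution as in Ref.~\cite{Swordy} and $N=10^8$, this term is 0.006\,nm at 1240\,nm. A cruder bound without any asymptotics guarantees 0.5\,nm with 98\% confidence. These figures are evaluations of formulas; we report no experiment or simulation.

\section{Measurement Setup}
Three kinds of monochromatic sources are coupled to one TES:
\begin{itemize}
\item the target, of unknown photon energy $\theta$;
\item reference lines of known energies $r_1<\dots<r_d$;
\item a tunable source, whose setting $t\in[0,1]$ gives an unknown but reproducible energy $e(t)>0$ in the range $I=[e(0),e(1)]$.
\end{itemize}
A pulse contains at most $n$ photons, which arrive within a time much shorter than the detector response. We first assume that its content can be prescribed, for example by combining heralded photons and keeping the events in which all of them are absorbed. Random photon numbers are treated in Sec.~\ref{sec:spec}.

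Each pulse gives an output $Y$, such as the pulse area, with noise independent of the other pulses. Our physical assumption is that the mean output depends only on the total photon energy $X$,
\begin{equation}
\E Y=f(X).
\end{equation}
This assumption is also made whenever photon-number peaks at one wavelength calibrate another. The functions $f$ and $e$ are unknown. We only require that, in fixed units and for some constant $L$ that need not be known,
\begin{gather}
L^{-1}\le f',e'\le L,\qquad |f''|,\,|e''|,\,e\le L,\label{eq:class}\\
\E\exp\{y[Y-f(X)]\}\le\exp(Ly^2/2)\quad(y\in\mathbb R),\label{eq:tail}
\end{gather}
over the energies in use. Condition (\ref{eq:tail}) admits Gaussian and bounded noise, which may depend on energy. The resolution is $\sigma(X)=(\operatorname{Var}Y)^{1/2}/f'(X)$, and $\sigma$ denotes an upper bound on it for the pulses that we use. Uncertainty means root-mean-square error, including bias.

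The elementary measurement on a line of energy $x$ is a \emph{comparison} $(m,c)$ of two pulses. Pulse A contains $m$ photons of the line. Pulse B contains one tunable photon and reference photons of total energy $c$. A \emph{reading} is the difference $Y_B-Y_A$, whose mean is
\begin{equation}
G(t)=f\bigl(c+e(t)\bigr)-f(mx).\label{eq:G}
\end{equation}
Whatever the response, $G$ vanishes exactly when the \emph{mismatch} $c+e(t)-mx$ vanishes. We fix a finite list $\mathcal M$ of comparisons, all with $m\ge b\ge2$, and a margin $\delta>0$. An energy $x$ is \emph{reachable} if
\begin{equation}
e(0)+\delta\le mx-c\le e(1)-\delta\label{eq:reach}
\end{equation}
for some $(m,c)\in\mathcal M$.

\section{Energy calibration of the TES}
We first show why fixed lines are not enough, even if their photons may be mixed freely with those of the target.

\begin{proposition}\label{prop:floor}
Let $Y$ be $f(X)$ plus noise of a fixed known distribution, with $f$ smooth and $f'>0$. Suppose that all pulses consist of at most $n$ target and reference photons. For every $\theta$ outside a finite set there are $\Delta>0$ and a smooth increasing $\tilde f$ such that $(\theta,f)$ and $(\theta+\Delta,\tilde f)$ give identically distributed data. Every estimator then has uncertainty at least $\Delta/2$ in one of the two cases, for any number of pulses.
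\end{proposition}

\begin{proof}
The pulse energies are $k\theta+c$, with $0\le k\le n$ and $c$ in a finite set. Outside a finite set of $\theta$, two of them coincide only if they have the same $k$. Choose a smooth, compactly supported $g$ that equals $k$ near each $k\theta+c$, and put $\tilde f(X)=f(X-\Delta g(X))$. For small $\Delta$ this function is increasing, and $\tilde f(k(\theta+\Delta)+c)=f(k\theta+c)$ for every pulse.
\end{proof}

The floor need not be small. For the calibration laser of Ref.~\cite{Foertsch}, $r=1.166$\,eV, the response $X+\beta\sin(\pi X/r)$ has the same calibration peaks as a linear one. If its slope deviates from unity by at most 1\%, that is $\beta\pi/r=0.01$, the one-photon peak at 1\,eV is misread by 1.6\,meV, or 2.0\,nm. We do not claim that the detectors of Ref.~\cite{Foertsch} had such a response, only that the calibration peaks cannot exclude it.

Our calibration instead transfers an unknown energy to a setting of the tunable source. To repeat this step, every energy in $I$ has to be reachable.

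\begin{lemma}\label{lem:cover}
In each of the following cases there is a $\delta>0$ for which all $x\in I$ are reachable.

(a) $I\subset(r_1,r_d)$ is longer than the largest gap $r_{i+1}-r_i$, and $\mathcal M$ consists of all $(n,c)$ with $c$ a sum of $n-1$ reference energies. Here $b=n$, and three lines suffice.

(b) There is one reference line $r$, the ends of $I$ are irrational multiples of $r$, $b$ is prescribed, and $n$ and $\mathcal M$ are chosen suitably. The range $I$ may be arbitrarily narrow.
\end{lemma}

\begin{proof}
(a) Raising one photon at a time to the next line takes $c$ from $(n-1)r_1$ to $(n-1)r_d$ in steps shorter than $I$. The open intervals $(c+e(0),c+e(1))$ therefore overlap and cover $((n-1)r_1+e(0),(n-1)r_d+e(1))$, which contains $nI$.

(b) If $x$ is interior to $I$, there are arbitrarily large integers $m$ with $(m-1)x$ arbitrarily close to a multiple of $r$. If $x$ is an end of $I$, its large multiples are dense modulo $r$. In both cases $mx-kr$ is interior to $I$ for some $m\ge b$ and $k\ge0$. The same comparison works near $x$, so finitely many comparisons cover $I$. Take $n$ as their largest photon number.

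In both parts, the best margin in (\ref{eq:reach}) is a continuous positive function of $x$ on the compact set $I$, so it has a positive minimum.
\end{proof}

Reachability persists, with a smaller margin, under small changes of $I$. The list can thus be chosen from approximate knowledge of the tuning range.

The null is located with a budget of $M$ readings. Put $\ell=\ln M$ and $h=M^{-1/4}$. A \emph{probe} $\hat G(t)$ is the average of $P=\lfloor M/\ell^2\rfloor$ fresh readings.
\begin{enumerate}
\item Probe every comparison at $t=0$ and $t=1$, and select the one that maximizes $\min\{-\hat G(0),\hat G(1)\}$.
\item Bisect $[0,1]$ in $K=\lceil\log_2M\rceil$ rounds. The midpoint replaces the left end if its probe is $\le0$, and the right end otherwise. Call the final left end $\tilde t$.
\item Form $\hat G'=[\hat G(\tilde t+h)-\hat G(\tilde t-h)]/2h$. If $\tilde t\pm h$ leaves $[0,1]$ or $\hat G'\le0$, return $\hat t=\tilde t$.
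\item Average all remaining readings at $\tilde t$ to obtain $\bar G$. Return $\hat t=\tilde t-\bar G/\hat G'$, clipped to $[0,1]$.
\end{enumerate}
Below, the constants in $O(\cdot)$ depend only on $L$, $\sigma$, $\delta$ and $\mathcal M$.

\begin{lemma}\label{lem:null}
Let $x$ be reachable, and let $\mathcal F$ be the record of stages 1--3. For large $M$ the final mismatch $\varepsilon=c+e(\hat t)-mx$ splits as $\varepsilon=\xi+\rho$, where
\begin{gather}
\E(\xi|\mathcal F)=0,\quad
\E(\xi^2|\mathcal F)\le\frac{2\sigma^2}{M}\bigl[1+O(\ell^{-1})\bigr],\nonumber\\
\E\rho^2=O(M^{-4/3}).
\end{gather}
\end{lemma}

\begin{proof}
Put $\tau=\ell^2M^{-1/2}$. By (\ref{eq:tail}) and the Chernoff bound, a probe differs from its mean by more than $\tau$ with probability at most $2\exp(-P\tau^2/4L)$, given the past. There are $O(\ell)$ probes and $P\tau^2\sim\ell^2$. The event $\mathcal E$ that all probes are accurate to $\tau$ therefore fails with probability $O(M^{-2})$. We work on $\mathcal E$ and use a consequence of (\ref{eq:class}):
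\begin{quote}
$(*)$ The ratio of $G$ to the mismatch lies between two positive constants, and $G'$ and $G''$ are bounded.
\end{quote}

By (\ref{eq:reach}), some comparison has $-G(0),G(1)\ge\delta/L$. The selected one thus has $-G(0),G(1)\ge\delta/L-2\tau$. Its null $t^*$ exists and keeps a constant distance from $0$ and $1$. The bisection maintains $G\le\tau$ at the left end and $G\ge-\tau$ at the right end, and these ends finish within $1/M$ of each other. By $(*)$, $|\tilde t-t^*|=O(\tau)$. Since $G'(t^*)=f'(mx)e'(t^*)\ge L^{-2}$, stage 3 gives
\begin{align}
\hat G'&=G'(t^*)+O(h+\tau/h)\nonumber\\
&=f'(mx)e'(t^*)\bigl[1+O(\ell^2M^{-1/4})\bigr].\label{eq:slope}
\end{align}

Stage 4 uses $M[1-O(\ell^{-1})]$ readings. Write $\bar G=G(\tilde t)+\zeta$. Given $\mathcal F$, the noise $\zeta$ has mean zero and fourth moment $O(M^{-2})$. Both pulse energies are $mx+O(\tau)$, so
\begin{equation}
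\E(\zeta^2|\mathcal F)\le\frac{2\sigma^2f'(mx)^2}{M}\bigl[1+O(\ell^{-1})\bigr].\label{eq:zeta}
\end{equation}
We have $G(\tilde t)=G'(t^*)(\tilde t-t^*)+O(\tau^2)$. The error of the setting before clipping is therefore
\begin{equation}
v=\tilde t-\frac{\bar G}{\hat G'}-t^*=-\frac{\zeta}{\hat G'}+O(\ell^4M^{-3/4}).
\end{equation}
Moreover $\varepsilon=e(\hat t)-e(t^*)=e'(t^*)v+O(v^2)$. Without clipping this is Taylor's formula. With clipping, $|v|$ exceeds a positive constant, so the trivial bound $O(|v|)$ on the remainder is also $O(v^2)$.

Set $\xi=-e'(t^*)\zeta/\hat G'$ on $\mathcal E$ and $\xi=0$ otherwise. The event $\mathcal E$ is determined by $\mathcal F$, so (\ref{eq:slope}) and (\ref{eq:zeta}) give the claims on $\xi$. On $\mathcal E$ the remainder is $\rho=O(M^{-2/3}+\zeta^2)$, and off $\mathcal E$ it is bounded. Hence $\E\rho^2=O(M^{-4/3})$.
\end{proof}

\section{Spectroscopy of the target photons}\label{sec:spec}
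The wavelength is measured by repeating the null procedure. We start from $x_0=\theta$. Step $j$ applies the procedure to the line $x_{j-1}$ and returns a comparison $(m_j,c_j)$ and a setting $\hat t_j$. The tunable source at this setting is the next line, $x_j=e(\hat t_j)$. After $J$ steps the estimate is
\begin{equation}
\hat\theta=\sum_{j=1}^Jw_jc_j+w_J\bar x,\qquad w_j=\frac1{m_1\cdots m_j},\label{eq:est}
\end{equation}
where $\bar x\in[0,L]$ is any fixed rough value for the tuning range. No detector output is ever converted to an energy. In case (a) of Lemma~\ref{lem:cover}, $\hat\theta$ is a base-$n$ expansion whose digits are the selected reference sums.

With $\varepsilon_j$ the mismatch of step $j$, we have $x_{j-1}=(c_j+x_j-\varepsilon_j)/m_j$. Iterating gives the exact identity
\begin{equation}
\hat\theta-\theta=\sum_{j=1}^Jw_j\varepsilon_j+w_J(\bar x-x_J).\label{eq:err}
\end{equation}
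Since $w_j\le b^{-j}$, later steps need fewer pulses. For a total of $N$ pulses we take $J=\lceil\frac23\log_bN\rceil$ and give step $j$ a budget of $M_j=\lfloor N(b-1)b^{-j}/2\rfloor$ readings. Then $2\sum_jM_j\le N$.

\begin{theorem}\label{thm:upper}
Let $\theta$ and all energies in $I$ be reachable. Uniformly over all such $\theta$ and all detectors and tuning curves obeying (\ref{eq:class}) and (\ref{eq:tail}) with resolution at most $\sigma$,
\begin{equation}
\sqrt{\E(\hat\theta-\theta)^2}\le\frac{2\sigma}{(b-1)\sqrt N}\Bigl[1+O\Bigl(\frac1{\ln N}\Bigr)\Bigr].\label{eq:upper}
\end{equation}
In particular, this holds with $b=n$ in case (a) of Lemma~\ref{lem:cover}.
\end{theorem}

\begin{proof}
Each $x_j$ with $j\ge1$ lies in $I$, whatever the earlier outcomes, and $M_j\ge\lfloor N^{1/3}/4\rfloor$. Lemma~\ref{lem:null} thus applies to every step, conditionally on the past, and gives $\varepsilon_j=\xi_j+\rho_j$. The weight $w_j$ and all earlier terms are fixed before stage 4 of step $j$. The terms $w_j\xi_j$ are therefore orthogonal. Up to a factor $1+O(1/\ln N)$, the mean square of their sum is at most
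\begin{equation}
\sum_{j\ge1}b^{-2j}\,\frac{4\sigma^2b^j}{N(b-1)}=\frac{4\sigma^2}{(b-1)^2N}.
\end{equation}
By the triangle inequality for root mean squares, the $\rho_j$ contribute $O(\sum_jb^{-j}(Nb^{-j})^{-2/3})=O(N^{-2/3})$. The last term of (\ref{eq:err}) is also $O(N^{-2/3})$.
\end{proof}

For a given finite $N$, an explicit guarantee follows if we use only stages 1 and 2 and return $\hat t=\tilde t$. We now choose $P$, $K$ and $J$ freely, with the same $P$ and $K$ in all steps, so that $N=2JP(K+2|\mathcal M|)$.

\begin{proposition}\label{prop:finite}
Let $\theta$ and all energies in $I$ be reachable. Let the noise be Gaussian with standard deviation at most $\sigma f'_{\min}$, where $f'\ge f'_{\min}>0$, and let $0<e'\le e'_{\max}$. Choose $z>0$ with $a=z\sigma\sqrt{2/P}\le\delta$. Then
\begin{equation}
|\hat\theta-\theta|\le\frac{a+2^{-K}e'_{\max}}{b-1}+b^{-J}\max_{x\in I}|x-\bar x|\label{eq:finite}
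\end{equation}
except with probability at most $2J(K+2|\mathcal M|)\Phi(-z)$, where $\Phi$ is the normal distribution function.
\end{proposition}

\begin{proof}
By the union bound, all probes are accurate to $\tau=af'_{\min}$ except with the stated probability. Some comparison has $-G(0),G(1)\ge\delta f'_{\min}\ge\tau$, so the selected one has $\hat G(0)\le0\le\hat G(1)$. The bisection then keeps the mismatch $\le a$ at the left end and $\ge-a$ at the right end. Hence $|\varepsilon_j|\le a+2^{-K}e'_{\max}$, and (\ref{eq:err}) gives the claim.
\end{proof}

As an example, take $n=2$, references at 1550, 1310 and 1064\,nm, $I=[0.85,1.10]$\,eV, $e'_{\max}=0.5$\,eV and $\bar x=0.98$\,eV. Then $|\mathcal M|=3$, the margin is $\delta=15$\,meV, and no pulse exceeds 2.3\,eV. We assume $\sigma=26$\,meV, which corresponds to the full width of 61\,meV reported at 2.63\,eV in Ref.~\cite{Swordy}. With $J=K=14$, $z=4$ and $P=1.75\times10^5$, we need $N=9.8\times10^7$ accepted pulses. This is about 20 minutes of pulses at the 80\,kHz rate of Ref.~\cite{Foertsch}, before losses. For a target at 1\,eV, Eq.~(\ref{eq:finite}) bounds the error by 0.40\,meV, or 0.5\,nm, with probability above 98\%. The leading term of (\ref{eq:upper}) is 0.006\,nm for the same $N$.

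The target need not emit several photons at once. Suppose that it supplies $N_t$ single photons and that $\theta$ lies in $I$, at least $\delta$ from the ends. We first null it against the tunable source with the comparison $(1,0)$, averaging $R$ B pulses in each reading. The proof of Lemma~\ref{lem:null} applies with $2\sigma^2$ replaced by $\sigma_1^2(1+1/R)$, where $\sigma_1$ bounds the one-photon resolution. We then measure the resulting setting with the cascade. The extra term $\xi_0$ is orthogonal to the others, so to leading order
\begin{equation}
\E(\hat\theta-\theta)^2\le\frac{\sigma_1^2(1+1/R)}{N_t}+\frac{4\sigma^2}{(b-1)^2N}.
\end{equation}
For large $R$ and $N/N_t$ this approaches $\sigma_1^2/N_t$, the variance of the peak centroid on a perfectly calibrated detector. The calibration then costs no target photons.

Prescribed photon numbers are not essential either. Let the $k$ photons of pulse B be replaced by $k$ sub-pulses that can be switched separately. Sub-pulse $i$ has photon energy $y_i$ and delivers $\nu$ absorbed photons with unknown probability $p_i(\nu)$, independently of the other sub-pulses and their switches. This includes lossy, Poissonian and thermal light. We assume that the TES identifies the total photon number, but not the colors.

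For each subset $S\subset\{1,\dots,k\}$, send one pulse with the sub-pulses in $S$ switched on, giving the count $\nu_S$ and output $Y_S$. Send another with the complement switched on, giving the count $\nu'_S$. Finally send one A pulse, giving $\nu_A$ and $Y_A$. As the new reading we use
\begin{equation}
D=\mathbf 1_{\nu_A=m}\sum_S(-1)^{k-|S|}\mathbf 1_{\nu_S=k}\mathbf 1_{\nu'_S=0}\,(Y_S-Y_A).
\end{equation}

\begin{proposition}
Suppose that $\kappa(t)=\Pr(\nu_A=m)\prod_ip_i(1)$ is bounded away from zero and has bounded first and second derivatives. Under the assumptions of Theorem~\ref{thm:upper}, the cascade with readings $D$ has uncertainty $O(N^{-1/2})$, where $N$ counts all pulses sent. The constant also depends on the bounds on $\kappa$.
\end{proposition}

\begin{proof}
Apart from its sign and the factor $\Pr(\nu_A=m)$, the term $S$ has mean
\begin{equation}
\sum_{\nu_1,\dots,\nu_k}\ \prod_{i=1}^kp_i(\nu_i)\Bigl[f\Bigl(\sum_i\nu_iy_i\Bigr)-f(mx)\Bigr].
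\end{equation}
The sum runs over occupations with $\sum_i\nu_i=k$ that vanish outside $S$, and the factors $p_i(0)$ for $i\notin S$ come from the second pulse. The alternating sum over $S$ cancels every occupation that has an empty sub-pulse. Only $(1,\dots,1)$ remains, so $\E D=\kappa(t)G(t)$.

The function $\kappa G$ satisfies $(*)$, and its slope at the null is bounded below. The reading $D$ is a finite sum of indicators times variables with bounded means and sub-Gaussian noise, so it obeys a bound of the form (\ref{eq:tail}). Lemma~\ref{lem:null} therefore holds with another constant in place of $2\sigma^2$. A reading takes at most $2^{n+1}+1$ pulses, and the proof of Theorem~\ref{thm:upper} applies with the budgets rescaled accordingly.
\end{proof}

This constant is larger than that of (\ref{eq:upper}), and we do not claim that it is optimal.

\section{Lower limit on the uncertainty}
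We now allow any finite number of reference lines and of uncalibrated tunable sources $e_i$. A protocol may choose the content of each of its $N$ pulses freely, up to $n$ photons, using all earlier outputs. The noise is known: $Y=f(X)+sZ$ with $Z$ standard normal, so that $\sigma(X)=s/f'(X)$. Let $[x_-,x_+]\subset(0,\infty)$ contain all photon energies, and define
\begin{equation}
\Lambda=\min_{2\le k\le n}\ \min_{kx_-\le X\le kx_+}\frac{2\sigma(X)}{k-1}.
\end{equation}

\begin{theorem}\label{thm:lower}
Let $f$ and the $e_i$ be smooth with positive derivatives. Suppose that $\theta$ is not a rational linear combination of the reference energies. Let $\mathcal U$ be any neighborhood of $(\theta,f,e_i)$, with the functions compared in a $C^p$ norm of any finite order. Then
\begin{equation}
\liminf_{N\to\infty}\ \inf\ \sup_{\mathcal U}\ N\,\E(\hat\theta-\theta')^2\ge\Lambda^2,
\end{equation}
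where $\theta'$ is the target energy at the point of $\mathcal U$, and the infimum runs over all protocols and estimators.
\end{theorem}

\begin{proof}
We deform the energy axis by a sawtooth that nearly vanishes at every reference, is nearly maximal at the target, and is almost additive. Write $\{y\}$ for the fractional part of $y$, and fix $0<\eta<1$.

Kronecker's theorem \cite{Levitan} states that $(q\alpha_1,q\alpha_2,\dots)$ comes arbitrarily close to $(\beta_1,\beta_2,\dots)$ modulo 1, for arbitrarily large real $q$, if every integer relation $\sum_ik_i\alpha_i=0$ implies $\sum_ik_i\beta_i\in\mathbb Z$. Apply it to $(r_1,\dots,r_d,\theta)$ and $(\omega r_1,\dots,\omega r_d,1-\eta/2)$, with $0<\omega r_d<\eta$. The hypothesis holds because no relation involves $\theta$. We obtain an open interval of $q>0$ on which $0<\{qr_i\}<\eta$ for all $i$ and $\{q\theta\}>1-\eta$.

Let $\varphi$ be a smooth probability density supported in this interval, and put
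\begin{equation}
u(x)=\int\{qx\}\varphi(q)\,dq=\frac1x\int\{y\}\varphi(y/x)\,dy .
\end{equation}
The second form shows that $u$ is smooth for $x>0$. By construction, $0\le u(r_i)\le\eta$ and $u(\theta)\ge1-\eta$. For $k$ photons of energies $y_i$ with sum $X$, the number $\sum_i\{qy_i\}-\{qX\}$ is an integer between $0$ and $k-1$. Averaging over $q$ gives
\begin{equation}
0\le\sum_iu(y_i)-u(X)\le k-1\le\frac{2\sigma(X)}{\Lambda}.\label{eq:carry}
\end{equation}

Choose a smooth $g$ with compact support in $(0,\infty)$ and $g(X)=u(X)+\sigma(X)/\Lambda$ on $[x_-,nx_+]$. Consider the family
\begin{gather}
\theta_\gamma=\theta+\gamma u(\theta),\qquad e_{i,\gamma}=e_i+\gamma\,u\circ e_i,\nonumber\\
f_\gamma(X)=f\bigl(X-\gamma g(X)\bigr),
\end{gather}
with the references unchanged. For small $\gamma_0$ and $|\gamma|\le\gamma_0$ it lies in $\mathcal U$.

A pulse of energy $X$ at $\gamma=0$ now has energy $X+\gamma U$, where $U$ is the sum of $u(y_i)$ over its photons other than reference photons. The omitted terms total at most $n\eta$, so (\ref{eq:carry}) yields
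\begin{equation}
|U-g(X)|\le\sigma(X)/\Lambda+n\eta .
\end{equation}
The mean output $f_\gamma(X+\gamma U)$ has the $\gamma$-derivative $f'(X)[U-g(X)]+O(\gamma_0)$, uniformly over all pulses for fixed $\eta$. Empty pulses do not depend on $\gamma$. The Fisher information of any pulse is thus at most
\begin{equation}
F=\bigl[\Lambda^{-1}+n\eta/\sigma_{\min}+O(\gamma_0)\bigr]^2,
\end{equation}
where $\sigma_{\min}$ is the minimum of $\sigma(X)$ on $[x_-,nx_+]$.

The rule for choosing the next pulse does not depend on $\gamma$. The score of the whole record is therefore a sum of $N$ martingale differences, and its Fisher information is at most $NF$. The van Trees inequality \cite{Gill} states that the prior-averaged mean square error of any estimator of $\gamma$ is at least the inverse of the sum of the averaged Fisher information and the information of the prior. The prior $\gamma_0^{-1}\cos^2(\pi\gamma/2\gamma_0)$ on $[-\gamma_0,\gamma_0]$ has information $\pi^2/\gamma_0^2$. Hence
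\begin{equation}
\sup_{|\gamma|\le\gamma_0}\E(\hat\theta-\theta_\gamma)^2\ge\frac{(1-\eta)^2}{NF+\pi^2/\gamma_0^2}.
\end{equation}
Multiply by $N$ and let $N\to\infty$, then $\gamma_0\to0$, then $\eta\to0$.
\end{proof}

For constant resolution, $\Lambda=2\sigma/(n-1)$. In case (a) of Lemma~\ref{lem:cover}, Theorem~\ref{thm:upper} attains this value as $\mathcal U$ shrinks in the $C^2$ norm. For all but countably many $\theta\in I$, the local minimax uncertainty is therefore asymptotically
\begin{equation}
\delta\theta=\frac{2\sigma}{(n-1)\sqrt N},\qquad
\delta\lambda=\frac{\lambda}{\theta}\,\delta\theta .
\end{equation}
Additional reference lines, additional tunable sources and other feedback rules cannot lower it. If the resolution varies with energy, the two bounds differ by at most the ratio of its largest to its smallest value.

A perfectly calibrated detector would reach $\sigma/(n\sqrt N)$ with $n$ target photons per pulse. Ignorance of the response thus costs exactly a factor $2n/(n-1)$, which lies between 2 and 4. For $n\ge4$ and equal resolution, the cascade has a smaller uncertainty than $N$ one-photon events on a perfectly calibrated detector.

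\section{Summary}
We have shown that a TES can measure a photon energy without dispersive elements and without a model of its response. Null comparisons between multi-photon pulses remove the error floor of fixed-line calibration. With three reference lines they reach the uncertainty $2\sigma/[(n-1)\sqrt N]$, which is asymptotically optimal for Gaussian noise and constant resolution. A single line and a narrow tuning range still give the $N^{-1/2}$ scaling, although the required photon number may exceed the range of present detectors.

The method determines the position of a line and does not improve the resolution of a single event. It relies on stable sources and on a response that depends only on the total energy. Color-dependent energy collection, miscounted photons or source drift would shift the nulls. By (\ref{eq:err}), shifts of at most $\varepsilon_{\rm sys}$ per step add at most $\varepsilon_{\rm sys}/(b-1)$ to the error, so the cascade does not amplify them. Their size in real devices remains to be measured.

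\begin{thebibliography}{99}
\bibitem{Foertsch} M. F\"ortsch \textit{et al.}, Near-infrared single-photon spectroscopy of a whispering gallery mode resonator using energy-resolving transition edge sensors, arXiv:1410.6304 (2014).
\bibitem{Cabrera} B. Cabrera \textit{et al.}, Appl. Phys. Lett. \textbf{73}, 735 (1998).
\bibitem{Hattori} K. Hattori, T. Konno, Y. Miura, S. Takasu, and D. Fukuda, Supercond. Sci. Technol. \textbf{35}, 095002 (2022).
\bibitem{Swordy} L. Swordy \textit{et al.}, Energy resolving optical transition-edge sensor approaching fundamental limits, arXiv:2611.17350 (2026).
\bibitem{Meyer} M. Meyer \textit{et al.}, Characterization of a two-channel optical and near-infrared transition edge sensor system for rare-event searches, arXiv:2605.07423 (2026).
\bibitem{Jaeckel} F. T. Jaeckel \textit{et al.}, IEEE Trans. Appl. Supercond. \textbf{29}, 2100104 (2019).
\bibitem{Rodrigues} M. Rodrigues \textit{et al.}, Sub-eV uncertainties on gamma-ray energies using a magnetic microcalorimeter, arXiv:2602.12836 (2026).
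\bibitem{Fowler} J. W. Fowler, B. K. Alpert, G. C. O'Neil, D. S. Swetz, and J. N. Ullom, Energy calibration of nonlinear microcalorimeters with uncertainty estimates from Gaussian process regression, arXiv:2204.08431 (2022).
\bibitem{Pappas} C. G. Pappas \textit{et al.}, A highly linear calibration metric for TES x-ray microcalorimeters, arXiv:1808.00623 (2018).
\bibitem{Krantz} D. H. Krantz, R. D. Luce, P. Suppes, and A. Tversky, \textit{Foundations of Measurement}, Vol.~I (Academic Press, 1971).
\bibitem{Coslovi} L. Coslovi and F. Righini, Appl. Opt. \textbf{19}, 3200 (1980).
\bibitem{Pintar} A. L. Pintar \textit{et al.}, Linearity characterization and uncertainty quantification of spectroradiometers via maximum likelihood and the non-parametric bootstrap, arXiv:2204.13617 (2022).
\bibitem{Telle} H. R. Telle, D. Meschede, and T. W. H\"ansch, Opt. Lett. \textbf{15}, 532 (1990).
\bibitem{Daubechies} I. Daubechies, R. A. DeVore, C. S. G\"unt\"urk, and V. A. Vaishampayan, IEEE Trans. Inf. Theory \textbf{52}, 874 (2006).
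\bibitem{Hyers} D. H. Hyers, Proc. Natl. Acad. Sci. USA \textbf{27}, 222 (1941).
\bibitem{Elfving} G. Elfving, Ann. Math. Stat. \textbf{23}, 255 (1952).
\bibitem{Levitan} B. M. Levitan and V. V. Zhikov, \textit{Almost Periodic Functions and Differential Equations} (Cambridge University Press, 1982).
\bibitem{Gill} R. D. Gill and B. Y. Levit, Bernoulli \textbf{1}, 59 (1995).
\end{thebibliography}

\end{document}
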